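\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\bew}{\noindent\underline{Proof.}\ }
\newcommand{\eb}{\hfill$\square$\medskip}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\Herm}{\mathcal{H}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\End}{End}

\title{Tight 3-designs in complex and quaternionic projective spaces.}
\author{Claude}
\date{Autonomous unpublished manuscript}

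\begin{document}
\maketitle

\begin{abstract}
We classify up to isometry the tight projective 3-designs in $\C^n$ for
$n\le 29$ and in $\HH^n$ for $n\le 22$. In particular the five known designs
are unique. Over both $\C$ and $\HH$ we exclude all dimensions outside a set
of density zero.
\end{abstract}

\section{Introduction.}

A projective $t$-design is a finite set of lines in $\F^n$, where $\F$ is
$\R$, $\C$ or $\HH$, on which all polynomials of degree $\le t$ have the same
mean value as on the whole projective space. Its cardinality satisfies a lower
bound of Fisher type, and the design is called tight if this bound is attained
(see \cite{Hog82}, \cite{BH85}). Tight designs also attain the absolute bound
of Delsarte, Goethals and Seidel \cite{DGS} for systems of lines with few
angles, and they are universally optimal by a theorem of Cohn and Kumar
\cite{CK}.

Let $\F$ be $\C$ or $\HH$. For $n\ge3$ there are no tight $t$-designs with
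$t\ge4$, by the work of Bannai and Hoggar \cite{BH89}, \cite{Hog89} (see also
the corrections in \cite{Lyu}, \cite{Nas}). The tight 1-designs are the
orthogonal frames. The tight 2-designs are the equiangular systems of $n^2$,
respectively $2n^2-n$, lines (see \cite{CKM}). For $t=3$ the bound is
$n^2(n+1)/2$ over $\C$ and $n(4n^2-1)/3$ over $\HH$, and five tight designs
are known \cite{Hog82}:
$$
\begin{array}{|c|c|l|}
\hline
\F^n & \text{lines} & \text{description}\\ \hline
\C^2 & 6 & \text{the octahedron in } \C\PP^1=S^2\\
\C^4 & 40 & \text{the root lines of $G_{32}$ (Witting configuration)}\\
\C^6 & 126 & \text{the root lines of $G_{34}$ (Coxeter-Todd lattice)}\\
\HH^2 & 10 & \text{the cross polytope in } \HH\PP^1=S^4\\
\HH^5 & 165 & \text{the root lines of } W(U)\cong 2\times U_5(2)\\ \hline
\end{array}
$$
The reflection groups are named as in \cite{ST} and \cite{Coh}. Two distinct
lines of a tight 3-design are orthogonal or have squared cosine $1/h$, where
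$$h=\frac{n+2}{2}\ \ (\F=\C),\qquad h=\frac{2(n+1)}{3}\ \ (\F=\HH),$$
and $h$ has to be an integer \cite{BH89}. We are not aware of any other
published restriction on $n$, nor of a uniqueness proof for the designs with
40, 126 and 165 lines.

Much more is known for the real analogues, the tight spherical 7-designs. The
two known examples are unique by Bannai and Sloane \cite{BS}. The arithmetic of
the integral lattice spanned by the design excludes infinitely many of the
admissible dimensions (\cite{BMV}, \cite{NV13}; for 5-designs see also
\cite{Xu}). In the Cayley plane the uniqueness of the tight 5-design has
recently been proved by H\"ohn \cite{Hoe1}. The difficulty over $\C$ and $\HH$
is that tightness prescribes only the absolute values of the scalar products,
so that no lattice in $\F^n$ is given to start with.

We prove the following two theorems.

\medskip\noindent
{\bf Theorem.} (see Theorem \ref{main})
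{\it Every tight projective $3$-design in $\C^n$ with $2\le n\le 29$, or in
$\HH^n$ with $2\le n\le 22$, is unitarily equivalent to one of the five designs
in the table.}

\medskip\noindent
{\bf Theorem.} (see Theorem \ref{general})
{\it Assume that there is a tight projective $3$-design in $\C^n$ or $\HH^n$
with $n\ge5$. Then $p^2$ divides $h$ for every prime divisor $p$ of $h$. Over
$\HH$ one has moreover $h\equiv 0$ or $4 \pmod{12}$.}

\medskip
The first theorem settles the uniqueness question for all known examples. The
second leaves only $O(\sqrt{B})$ of the dimensions $n\le B$. We do not obtain
a classification in all dimensions. For $n\le100$ the undecided cases are
$n=30,48,52,70,96$ over $\C$ and $n=23,53,95$ over $\HH$.

We work with the lattice spanned by the orthogonal projections onto the lines.
Its rational span turns out to be a Jordan algebra, so the design is defined
over an imaginary quadratic field or a definite quaternion algebra $D$. We then
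construct elements of the dual lattice, one prime at a time, and insert them
into the design equations. This bounds the discriminant of $D$ and gives the
second theorem. The case $\C^{16}$ needs in addition the theta series of a
unimodular Eisenstein lattice. In dimensions 4, 5 and 6 the information on $D$
shows that the design is invariant under reflections along its own lines.

The technique of evaluating polarised design equations on a dual lattice is
that of Venkov \cite{Ven} and of Nebe and Venkov \cite[Section 2.2]{NV05}. The
fact that the third moments of a projective 3-design determine the Jordan
product is also used by H\"ohn \cite{Hoe1}, \cite{Hoe2}. No computer
calculations are needed.

\section{The design equations.}

\subsection{Notation.}

Throughout $\F\in\{\C,\HH\}$ and $n\ge2$. We put
$$m:=\tfrac12\dim_\R\F,\qquad M:=mn,\qquad h:=\frac{M+2}{m+1},$$
and $\Tr(d):=d+\bar d$ for $d\in\F$. The right vector space $\F^n$ carries the
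hermitian form $(u,v)=u^*v$. For an $n\times n$ matrix $f$ let
$T(f):=2\re\tr f$, so that $T(fg)=T(gf)$ and $T(f^*)=T(f)$. The space $\Herm$
of hermitian matrices is Euclidean with respect to
$$\ip ab:=\tfrac12T(ab),$$
and $T(abc)$ is symmetric in $a,b,c\in\Herm$. We identify a line with the
orthogonal projection onto it, so $\F\PP^{n-1}\subset\Herm$. If
$x\in\F\PP^{n-1}$ and $a\in\Herm$, then $xax=\ip ax x$. For the lines $x,y$
spanned by unit vectors $u,v$ one has $\ip xy=|(u,v)|^2$.

\subsection{Tight designs.}

\begin{definition}
A finite nonempty set $X\subset\F\PP^{n-1}$ is a {\sf projective $3$-design} if
every polynomial of degree $\le3$ on $\Herm$ has the same mean value on $X$ as
on $\F\PP^{n-1}$ with its invariant probability measure.
\end{definition}

The squared absolute values of the coordinates of a random unit vector have
the Dirichlet distribution with parameters $(m,\dots,m)$. Diagonalising
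$a\in\Herm$ and writing $p_k:=\tr a^k$, one finds that the mean values of
$\ip az^k$ for $k=1,2,3$ are
\begin{equation}\label{moments}
\frac{mp_1}{M},\qquad \frac{m^2p_1^2+mp_2}{M(M+1)},\qquad
\frac{m^3p_1^3+3m^2p_1p_2+2mp_3}{M(M+1)(M+2)} .
\end{equation}
Let $X$ be a 3-design, $x\in X$ and $t:=\ip xz$. By (\ref{moments}) the
nonnegative function $t(ht-1)^2$ of $z$ has mean value $m(h-1)/(M(M+1))$. Its
value at $z=x$ is $(h-1)^2$. This gives the well known bound
$$|X|\ge N:=\frac{M(M+1)(h-1)}{m},$$
with equality if and only if $\ip xz\in\{0,1/h\}$ for all $x\ne z$ in $X$. In
this case $X$ is called {\sf tight}.

From now on $X$ is a tight 3-design. We call $x,y\in X$ {\sf adjacent} if
$\ip xy=1/h$. Polarising (\ref{moments}) gives for all $a,b,c\in\Herm$
\begin{align*}
(D1)&& \sum_{z\in X}\ip az&=(h-1)\big((m+1)h-1\big)\tr a,\\
(D2)&& \sum_{z\in X}\ip az\ip bz&=(h-1)\big(m\tr a\tr b+\ip ab\big),\\
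(D3)&& \sum_{z\in X}\ip az\ip bz\ip cz&=\frac{h-1}{(m+1)h}\,\Phi(a,b,c),
\end{align*}
where
$$\Phi(a,b,c):=m^2\tr a\tr b\tr c
+m\big(\ip bc\tr a+\ip ac\tr b+\ip ab\tr c\big)+T(abc).$$
By $(D2)$ no nonzero $a$ is orthogonal to $X$, so $X$ spans $\Herm$. In
particular the adjacency graph is connected.

\begin{lemma}\label{hint}
The number $h$ is an integer $\ge2$, and it is even if $\F=\HH$. Two adjacent
elements of $X$ have exactly $h\big((h-1)(mh+1)-2\big)>0$ common neighbours.
\end{lemma}

\bew
The matrix $(h\ip xy)_{x,y\in X}$ has rank $\dim\Herm<N$. So the rational
number $-h$ is an eigenvalue of the adjacency matrix, hence an integer. For
$\F=\HH$ we have $3h=2(n+1)$. The last statement is $(D2)$ for $hx,hy$, where
the terms $z=x$ and $z=y$ contribute $h$ each.
\eb

For $x,y,z\in X$ spanned by vectors $u,v,w$ we define the {\sf triple product}
$$\tau:=h^2\,\frac{(u,v)(v,w)(w,u)}{(u,u)(v,v)(w,w)}\in\F .$$
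Up to conjugacy in $\F$ it depends only on $x,y,z$, and $\Tr(\tau)=h^2T(xyz)$.
A {\sf triangle} is a triple of pairwise adjacent elements of $X$. Triangles
exist by Lemma \ref{hint}.

\begin{lemma}\label{triple}
The triple product of a triangle satisfies
$$\tau\bar\tau=h\qquad\text{and}\qquad
\frac{h-1}{m+1}\big(m^2h^2+3mh+\Tr(\tau)\big)\in\Z .$$
\end{lemma}

\bew
The first equation is clear. The second expression is the right hand side of
$(D3)$ for $hx,hy,hz$, and the left hand side is a sum of integers.
\eb

\begin{lemma}\label{member}
Let $y\in\F\PP^{n-1}$ satisfy $h\ip yz\in\Z$ for all $z\in X$. Then $y\in X$.
\end{lemma}

\bew
Put $t_z:=h\ip yz\in\{0,1,\dots,h\}$. By $(D1)$--$(D3)$ the first three power
sums of the $t_z$ are the same as for an element of $X$ in place of $y$. Hence
$$\sum_{z\in X}t_z(t_z-1)(h-t_z)=0,\qquad \sum_{z\in X}t_z(t_z-1)=h(h-1).$$
By the first equation all $t_z$ lie in $\{0,1,h\}$. By the second $t_z=h$ for
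some $z$, and then $y=z$.
\eb

\begin{lemma}\label{mod3}
If $\F=\HH$ and $n\ge5$, then $h\not\equiv2\pmod3$.
\end{lemma}

\bew
Here $h\ge4$. For $x\in X$ we sum $1-h\ip xz$ over $z\in X$ and find that
$\frac12(h-1)^2(3h-4)$ elements of $X$ are orthogonal to $x$. Let $y$ be one of
them. Summing $(1-h\ip xz)(1-h\ip yz)$ shows that $\frac12(h-1)(h-2)(h-3)>0$
elements are orthogonal to both $x$ and $y$. If $z$ is such an element, then
$(D3)$ for $hx,hy,hz$ gives $\frac43h^2(h-1)\in\Z$.
\eb

\subsection{The rational structure.}

Let $J$ be the $\Q$-span of $X$. The Gram matrix of $X$ is rational and $X$
spans $\Herm$, so $J\otimes\R=\Herm$ and
$$J=\{a\in\Herm\mid \ip az\in\Q\text{ for all }z\in X\}.$$
In particular $1\in J$. Applying $(D3)$ to $a,b\in J$ and $c\in X$ we see that
$\ip{ab+ba}{c}=T(abc)$ is rational. Therefore
$$ab+ba\in J,\quad\text{and hence also}\quad a^2,\ aba\in J,
\qquad\text{for all }a,b\in J.$$
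The next proposition is now a case of the coordinatization theorem for Jordan
algebras \cite[Chapter III]{JacJ}. We give the short proof.

\begin{proposition}\label{rational}
Let $n\ge3$. There are a $\Q$-subalgebra $D\subset\F$ with $D\otimes\R=\F$ and
an orthogonal basis $b_1,\dots,b_n$ of $\F^n$ with $(b_i,b_i)\in\Q$, such that
$$J=\{a\in\Herm\mid aV\subset V\},\qquad\text{where }V:=b_1D\oplus\dots\oplus b_nD .$$
In particular every line in $X$ is spanned by a vector of $V$.
\end{proposition}

\bew
If $e\ne1$ is a projection in $J$, choose $z\in X$ with $\ip{1-e}{z}\ne0$. Then
a rational multiple of $(1-e)z(1-e)$ is a projection of rank one in $J$ that is
orthogonal to $e$. So $1=e_1+\dots+e_n$ with projections $e_i\in J$ of rank
one. The maps $a\mapsto e_iae_j+e_jae_i$ preserve $J$. Hence $J$ is the direct
sum of the spaces $\Q e_i$ and of the images $J_{ij}$ of these maps for $i<j$,
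and $\dim_\Q J_{ij}=2m$.

Let $b_1$ be a unit vector on the line $e_1$. For $j>1$ choose $b_j\ne0$ on the
line $e_j$ such that $b_1b_j^*+b_jb_1^*\in J_{1j}$. The square of this element
has trace $2(b_j,b_j)$, so $(b_j,b_j)\in\Q$. For $i\ne j$ and $d\in\F$ put
$$[d]_{ij}:=b_idb_j^*+b_j\bar db_i^*,\qquad
D_{ij}:=\{d\in\F\mid [d]_{ij}\in J\}.$$
Then $D_{ij}\otimes\R=\F$, and $1$ lies in $D_{1j}$ and in $D_{j1}$. For
distinct $i,j,k$ we have
$$[d]_{ij}[d']_{jk}+[d']_{jk}[d]_{ij}=(b_j,b_j)\,[dd']_{ik},$$
so $D_{ij}D_{jk}\subset D_{ik}$. Let $j,k>1$ be distinct. Since all these
spaces have the same dimension, $D_{j1}D_{1k}\subset D_{jk}$ gives
$D_{j1}=D_{jk}=D_{1k}$. Then $1\in D_{jk}$, and $D_{1j}D_{jk}\subset D_{1k}$
gives $D_{1j}=D_{1k}$. So all $D_{ij}$ are equal to one subalgebra $D$. The
$e_i$ and the $[d]_{ij}$ with $d\in D$ span over $\Q$ exactly the hermitian
operators that preserve $V$.
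\eb

Thus $D$ is an imaginary quadratic field or a definite quaternion algebra over
$\Q$, and all triple products may be taken in $D$.

\section{Local conditions.}

In this section $n\ge3$ and $p$ is a prime with valuation $v_p$. We write
$\Z_p$ for the ring of $p$-adic integers.

\subsection{The dual lattice.}

Let $A:=\End_D(V)$, and denote by $D_p,V_p,A_p,J_p$ the tensor products with
$\Q_p$. We extend $T$, $\Tr$, the involution $*$ and the scalar products
linearly. If $f\in A_p$ has matrix $(f_{ij})$ in some basis of $V_p$, then
$T(f)=\sum_i\Tr(f_{ii})$. For $a\in J_p$ we have $\tr a=\frac12T(a)$. The
equations $(D1)$--$(D3)$ are multilinear, so they hold in $J_p$. Their left
hand sides lie in $\Z_p$ if $a,b,c$ belong to the dual lattice
$$L_p:=\{a\in J_p\mid \ip az\in\Z_p\text{ for all }z\in X\}$$
of the $\Z_p$-span of $X$. Note that $hX\subset L_p$. Since
$\ip{f+f^*}{z}=T(fz)$ for $f\in A_p$, we have
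\begin{equation}\label{dual}
f+f^*\in L_p\iff T(fz)\in\Z_p\text{ for all }z\in X .
\end{equation}

\begin{lemma}\label{order}
Assume that $p$ does not divide $h-1$, and let $\Lambda$ be the $\Z_p$-span of
$hX$. Then $ab+ba\in\Lambda$ for all $a,b\in\Lambda$. The $\Z_p$-algebra
$\OO\subset A_p$ generated by $1$ and $\Lambda$ is a finitely generated
$\Z_p$-module.
\end{lemma}

\bew
Let $a\in L_p$. We first show that $\tr a\in\Z_p$. If $p\mid h$, this follows
from $(D1)$. If $p\nmid h$, then $p\nmid m$ by Lemma \ref{hint}, and it follows
from $(D2)$ with $b\in hX$.

For $x,y\in X$ equation $(D3)$ shows that $hZ$, with $Z:=\Z_p$, contains
$$\Phi(a,hx,hy)=m^2h^2\tr a+mh^2\big(\ip xy\tr a+\ip ax+\ip ay\big)
+\ip{a}{h^2(xy+yx)} .$$
The first two summands lie in $h\Z_p$, hence so does the third. As $a\in L_p$
was arbitrary, $h(xy+yx)$ lies in the dual lattice of $L_p$, which is the
$\Z_p$-span of $X$. This proves the first claim.

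Now fix an order on $X$. By the first claim and the relation $(hx)^2=h(hx)$,
every product of elements of $hX$ is a $\Z_p$-linear combination of products
with strictly increasing factors. There are only finitely many of these.
\eb

\subsection{Ramified primes.}

Let $p$ be ramified in $D$. Then $D_p$ is a division algebra with valuation
$w(d):=v_p(d\bar d)$, and $w(p)=2$. Let $R$ be its maximal order and let
$w(\pi)=1$. Define $\delta_p$ by
$$\Tr(\pi^kR)\subset\Z_p\iff k\ge-\delta_p .$$
If $D$ is a quaternion algebra, then $\delta_p=1$. If $D$ is a field, then
$\delta_p$ is the exponent of $p$ in the discriminant, so $\delta_p=1$ for odd
$p$ and $\delta_2\in\{2,3\}$.

\begin{proposition}\label{ramified}
If $n\ge5$ and $p$ is ramified in $D$, then
$$v_p(h)+2v_p(h-1)\ \ge\ 2\delta_p+2v_p(m+1).$$
\end{proposition}

\bew
Put $e:=v_p(h)$ and $\delta:=\delta_p$. Multiplying by powers of $\pi$, we may
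span each $x\in X$ by a vector $u_x\in V_p$ such that $(u_x,u_x)$ is a unit of
$\Z_p$. Then $w((u_x,u_y))\ge-e$ for all $x,y\in X$. So the full $R$-lattice
$\Gamma:=\sum_xu_xR$ satisfies $z\Gamma\subset\Gamma\pi^{-e}$ for all $z\in X$.

The lattice $\Gamma$ is an orthogonal sum of lattices of rank at most 2 (see
\cite{Jaco}). Indeed, choose $u,v\in\Gamma$ with $w((u,v))$ minimal. If this is
possible with $u=v$, then $uR$ is an orthogonal summand, and otherwise $uR+vR$
is one. Since $n\ge5$, there are at least three summands. We therefore find a
decomposition $V_p=V_1\perp V_2\perp V_3$ and an $R$-basis $f_1,\dots,f_n$ of
$\Gamma$, such that each $V_i$ is spanned by a part of this basis and
$f_i\in V_i$ for $i=1,2,3$. In this basis all $z\in X$ have their matrix
entries in $\pi^{-e}R$.

Let $E_{ij}$ be the matrix units, let $\lambda_1,\lambda_2,\lambda_3\in
\pi^{e-\delta}R$, and put
$$g_1:=\lambda_1E_{12},\quad g_2:=\lambda_2E_{23},\quad g_3:=\lambda_3E_{31},
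\qquad a_i:=g_i+g_i^* .$$
Then $a_i\in L_p$ by (\ref{dual}), and $\tr a_i=T(g_i)=0$. The map $g_1$ sends
$V_2$ to $V_1$ and kills $V_2^\perp$, so $g_1^*$ sends $V_1$ to $V_2$ and kills
$V_1^\perp$. The same holds cyclically for $g_2$ and $g_3$. Hence
$a_1a_2a_3=g_1g_2g_3$ and
$\Phi(a_1,a_2,a_3)=\Tr(\lambda_1\lambda_2\lambda_3)$. Now $(D3)$ gives
$$\Tr\Big(\frac{h-1}{(m+1)h}\,\pi^{3e-3\delta}R\Big)\subset\Z_p ,$$
which means that $2v_p(h-1)-2v_p(m+1)-2e+3e-3\delta\ge-\delta$.
\eb

\subsection{Split primes.}

Now let $D_p$ be $\Q_p\times\Q_p$ or $M_2(\Q_p)$. Here the norm of a scalar
product does not control its $p$-adic size. We use instead the following case
of Jacobson's theorem on weakly closed sets \cite[Chapter II, Theorem 1]{JacL}:
{\it a set of nilpotent endomorphisms of a finite dimensional vector space over
any field that is closed under $(s,t)\mapsto st+ts$ is strictly triangular in a
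suitable basis.} We apply it to the elements known in Jordan theory as absolute
zero divisors.

\begin{proposition}\label{split}
If $n\ge3$ and $p$ splits in $D$, then $v_p(h)\ne1$.
\end{proposition}

\bew
Assume that $v_p(h)=1$. Let $\Lambda$ and $\OO$ be as in Lemma \ref{order}, put
$\Lambda_1:=\Z_p1+\Lambda$ and
$$S:=\{s\in\Lambda\mid s\Lambda_1s\subset p\OO\}.$$
For $x\in X$ and $a\in\Lambda_1$ we have $(hx)a(hx)=h\ip ax\,(hx)$ with
$\ip ax\in\Z_p$. Therefore $hX\subset S$.

Let $s,t\in S$ and $a\in\Lambda_1$. Two of the four terms of $(st+ts)a(st+ts)$
contain the factor $tat$ or $sas$. A third one is
$$stast=s\cdot t(as+sa)t-sts\cdot at ,$$
which lies in $p\OO$ because $as+sa\in\Lambda_1$. The fourth is obtained from
it by exchanging $s$ and $t$. So $st+ts\in S$. Moreover $s^2\in p\OO$ for all
$s\in S$.

If $\F=\C$, then $A_p\cong M_n(\Q_p)\times M_n(\Q_p)$, the involution exchanges
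the two factors, and $T$ is the sum of the two matrix traces. We let $W$ be the
natural module of the first factor. If $\F=\HH$, then $A_p=\End(W)$ with
$W=\Q_p^{2n}$, the map $T$ is the matrix trace, and $*$ is the adjoint with
respect to a nondegenerate alternating form on $W$.

By Lemma \ref{order} the ring $\OO$ preserves a full lattice $W_0\subset W$. By
Jacobson's theorem for the action of $S$ on $W_0/pW_0$, there is a basis of
$W_0$ in which all elements of $hX$ are strictly triangular modulo $p$. Let
$\varepsilon_i\in\End(W)\subset A_p$ be the diagonal matrix units for this
basis. Then $T(\varepsilon_i\,hz)\in p\Z_p=h\Z_p$ for all $z\in X$. So by
(\ref{dual})
$$a_i:=\varepsilon_i+\varepsilon_i^*\in L_p,\qquad \tr a_i=1 .$$

If $\F=\C$, then $a_ia_j=0$ for $i\ne j$. So $(D3)$ for $a_1,a_2,a_3$ gives
$(h-1)/(2h)\in\Z_p$, a contradiction.

If $\F=\HH$, then self-adjoint elements of $A_p$ correspond to alternating
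forms on $W$ and so have even rank. Hence
$\varepsilon_1^*\varepsilon_1=\varepsilon_1\varepsilon_1^*=0$ and $a_1^2=a_1$.
The $p$-adic integers $t_z:=\ip{a_1}{z}$ therefore satisfy
$$\sum_{z\in X}t_z=(h-1)(3h-1),\qquad \sum_{z\in X}t_z^3=\frac{4(h-1)}{h}.$$
The second equation forces $p=2$. Then the first sum is odd and the second is
even, although $t_z^3\equiv t_z\pmod2$.
\eb

\subsection{R\'esum\'e.}

Together the local conditions give our general result.

\begin{theorem}\label{general}
Let $X$ be a tight projective $3$-design in $\F^n$ with $n\ge5$. Then $p^2$
divides $h$ for every prime divisor $p$ of $h$. If $\F=\HH$, then moreover
$h\equiv0$ or $4\pmod{12}$.
\end{theorem}

\bew
Assume that $v_p(h)=1$. Then $p$ is not ramified in $D$ by Proposition
\ref{ramified}, and not split by Proposition \ref{split}. So $D$ is a field in
which $p$ is inert. But $h$ is a norm from $D$ by Lemma \ref{triple}, so
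$v_p(h)$ is even, a contradiction. For $\F=\HH$ the number $h$ is even, hence
divisible by 4, and Lemma \ref{mod3} completes the proof.
\eb

Such an $h$ is the product of a square and a cube, so only $O(\sqrt B)$
dimensions $n\le B$ remain. The first ones are as follows.

\begin{corollary}\label{list}
If there is a tight projective $3$-design in $\F^n$ with $n\le100$, then
$$\begin{array}{ll}
n\in\{2,4,6,14,16,30,48,52,62,70,96\} & \text{for }\F=\C,\\
n\in\{2,5,23,53,95\} & \text{for }\F=\HH .
\end{array}$$
\end{corollary}

\section{Small dimensions.}

This section contains the proof of the classification.

\begin{theorem}\label{main}
Let $X$ be a tight projective $3$-design in $\C^n$ with $2\le n\le29$ or in
$\HH^n$ with $2\le n\le22$. Then either $n=2$ and $X$ is a regular cross
polytope in $\F\PP^1=S^{2m}$, or $X$ is unitarily equivalent to the set of root
lines of one of the reflection groups $G_{32}$ on $\C^4$, $G_{34}$ on $\C^6$
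and $W(U)$ on $\HH^5$.
\end{theorem}

By Corollary \ref{list} we have to exclude $\C^{14}$ and $\C^{16}$ and to
identify $X$ in five cases. Let $\omega:=\frac12(-1+\sqrt{-3})$. We often use
that an element of $D$ of integral norm is integral at every prime that does
not split in $D$.

\subsection{The cases $\C^{14}$ and $\C^{62}$.}

\begin{proposition}\label{n14}
There is no tight projective $3$-design in $\C^{14}$ or $\C^{62}$.
\end{proposition}

\bew
Here $h$ is $8$ or $32$, and $p:=h-1$ is a prime. By Proposition
\ref{ramified} only $p$ can ramify in $D$, so $D=\Q(\sqrt{-p})$. Let $\tau$ be
the triple product of a triangle. Lemma \ref{triple} gives $p\Tr(\tau)\in2\Z$.
As $\tau$ is integral at $p$, we get $\Tr(\tau)\in2\Z$. So $\tau=a+b\sqrt{-p}$
with $a,b\in\Z$ and $a^2+pb^2=p+1$. This forces $\re\tau=\pm1$.

Fix adjacent $x,y\in X$ and apply $(D1)$ to $\frac12h^2(xy+yx)$, which has
trace $h$. The terms $z=x$ and $z=y$ contribute $h$ each, a common neighbour
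$z$ contributes the real part of the triple product, and all other terms
vanish. So these real parts add up to $h(2h^2-3h-1)$. This exceeds the number
$h(h^2-3)$ of common neighbours, a contradiction.
\eb

\subsection{The case $\C^{16}$.}

We first give a condition under which $X$ comes from a lattice in $\C^n$.

\begin{proposition}\label{eisenstein}
Let $\F=\C$ and $n\ge6$, and assume that no prime divisor of $h(h-1)$ splits in
$D$. Then $D=\Q(\omega)$ and $h=d^2$ for a positive integer $d$. The lines of
$X$ are spanned by vectors $u_x$ with $(u_x,u_x)=d$ and
$(u_x,u_y)\in\Z[\omega]$ for all $x,y\in X$.
\end{proposition}

\bew
Let $\mu$ be the group of roots of unity in $D$, of order $2k\in\{2,4,6\}$. Fix
the triple product $\tau$ of one triangle and put $\xi:=\tau/\sqrt h$.

Let $x_1,\dots,x_l,x_1$ be a closed walk in the adjacency graph and
$g:=x_1\cdots x_l$. Then $\bar\tau^{\,l}\tr g\in D$ has norm 1, so it is
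integral at the prime divisors of $h(h-1)$. Let $p$ be any other prime. Then
$\tau$ is integral at $p$ by Lemma \ref{triple}. So is $\tr g$, because by
Lemma \ref{order} all powers $g^j=(\tr g)^{j-1}g$ lie in a finitely generated
$\Z_p$-module. Hence $\bar\tau^{\,l}\tr g\in\mu$, that is
\begin{equation}\label{walk}
h^{l/2}\tr(x_1\cdots x_l)\in\xi^l\mu .
\end{equation}
For $l=2$ this shows that $\xi^2\in\mu$.

Choose vectors $u_x$ with $(u_x,u_x)=\sqrt h$ whose scalar products along the
edges of a spanning tree are $\xi^{\pm1}$. The left hand side of (\ref{walk})
is the product of the scalar products along the walk. So $(u_x,u_y)\in\xi\mu$
for all adjacent $x,y$. The $N\times N$ matrix $G_j:=((u_x,u_y)^j)$ is the Gram
matrix of the symmetric tensors $u_x^{\otimes j}$. For $1\le j\le3$ its rank is
at most $\binom{n+2}{3}$, which is less than $N/2$ since $n>4$.

We have $\xi^{2k}=\pm1$. If $\xi^{2k}=-1$, then $G_k+\overline{G_k}$ is a
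nonzero scalar matrix, which contradicts the bound on the ranks. So
$\xi\in\mu$, and $d:=\sqrt h=\tau/\xi$ is rational. If $k\le2$, then
$G_3-\overline{G_1}=(d^3-d)I$ gives the same contradiction. Hence $k=3$.
\eb

\begin{proposition}\label{n16}
There is no tight projective $3$-design in $\C^{16}$.
\end{proposition}

\bew
Here $h=9$ and $N=2176$. By Proposition \ref{ramified} the discriminant of $D$
divides 12, so $D$ is $\Q(\sqrt{-1})$ or $\Q(\omega)$. Neither 2 nor 3 splits
in these fields, so Proposition \ref{eisenstein} applies with $d=3$. Let
$\Gamma$ be the $\Z[\omega]$-lattice spanned by the $u_x$, and let
$\Gamma^*\supset\Gamma$ be its hermitian dual. For $\beta\in\C^{16}$ put
$r:=(\beta,\beta)$ and $t_x:=|(u_x,\beta)|^2$. The design equations for
$3\beta\beta^*$ read
\begin{equation}\label{sixteen}
\sum_{x\in X}t_x=408\,r,\qquad \sum_{x\in X}t_x^2=144\,r^2,\qquad
\sum_{x\in X}t_x^3=72\,r^3 .
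\end{equation}

We claim that $\Gamma^*=\Gamma$. If $\beta\in\Gamma^*$, then the $t_x$ are
integers. So $r$ is rational, and $2r\in\Z$ by the third equation. If $2r$ were
odd, the first sum would be even and the third odd. Hence all norms in
$\Gamma^*$ are integers. For $\beta,\gamma\in\Gamma^*$ the scalar product
$s:=(\beta,\gamma)$ therefore lies in $\frac{1}{\sqrt{-3}}\Z[\omega]$. Replace
$\beta$ by $\beta+\lambda\gamma$ in the third equation and compare the
coefficients of $\lambda^2\bar\lambda$. This gives
$$\sum_{x\in X}|(u_x,\beta)|^2\,|(u_x,\gamma)|^2\,(\beta,u_x)(u_x,\gamma)
=24\,s\,\big(s\bar s+2(\beta,\beta)(\gamma,\gamma)\big).$$
So $24s^2\bar s\in\Z[\omega]$, which forces $s\in\Z[\omega]$. Thus $\Gamma^*$
is integral, and the claim follows.

Since $t_x^2\ge t_x$ for $\beta\in\Gamma$, the equations (\ref{sixteen}) also
show that $\Gamma$ has no vectors of norm 1 or 2. With the form
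$\Tr(\beta,\gamma)$ the lattice $\Gamma$ is an even 3-modular lattice of
dimension 32. By \cite{Queb} its theta series
$\sum_{\beta\in\Gamma}q^{(\beta,\beta)}$ is therefore a linear combination of
$$\begin{array}{rcl}
\theta^{16}&=&1+96q+4320q^2+121056q^3+\cdots,\\
\theta^{10}\Delta&=&q+54q^2+1269q^3+\cdots,\\
\theta^{4}\Delta^2&=&q^2+12q^3+\cdots,
\end{array}$$
where $\theta=1+6q+6q^3+\cdots$ is the theta series of $\Z[\omega]$ and
$$\Delta=q\prod_{j\ge1}(1-q^j)^6(1-q^{3j})^6=q-6q^2+9q^3+\cdots .$$
So the theta series of $\Gamma$ is
$$\theta^{16}-96\,\theta^{10}\Delta+864\,\theta^4\Delta^2=1+9600q^3+\cdots .$$
But the unit multiples of the $u_x$ are already $6\cdot2176=13056$ vectors of
norm 3.
\eb

\subsection{The five known cases.}

First let $n=2$, so that $h=2$ and $N=2(2m+1)$. The map
$x\mapsto\sqrt2\,(x-\frac12)$ identifies $\F\PP^1$ with the unit sphere in
$\R^{2m+1}$, on which the unitary group acts as $SO(2m+1)$. It sends $X$ to a
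set of $2(2m+1)$ unit vectors with scalar products $0$ and $-1$. This is a
regular cross polytope, and any two of these differ by a rotation.

In the other three cases we put
$$\zeta:=\omega\ \text{ for }\C^4\ (h=3),\qquad
\zeta:=-1\ \text{ for }\C^6\text{ and }\HH^5\ (h=4),$$
and we consider the unitary reflections $\rho_x:=1+(\zeta-1)x$ for $x\in X$.

\begin{lemma}\label{trace}
The triple product $\tau$ of any triangle satisfies $\Tr((\zeta-1)\tau)\in h\Z$.
\end{lemma}

\bew
For $\C^4$, Lemma \ref{triple} gives $\Tr(\tau)\in\Z$ and $\tau\bar\tau=3$. By
Proposition \ref{split} the prime 3 does not split in $D$. So $\tau$ lies in
the unique prime ideal above 3, and $3\mid\Tr(\tau)$. Hence $\tau$ is
$\pm\sqrt{-3}$ or $\frac12(\pm3\pm\sqrt{-3})$, and
$(\omega-1)\tau\in3\Z[\omega]$.

For $\C^6$, Proposition \ref{ramified} shows that only 3 can ramify, so
$D=\Q(\omega)$. By Lemma \ref{triple} we have $3\Tr(\tau)\in2\Z$. Since $\tau$
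is integral at 3, it follows that $\Tr(\tau)\in2\Z$.

For $\HH^5$, Proposition \ref{ramified} shows that only 2 can ramify. A
definite quaternion algebra ramifies at some prime, so $D_2$ is a division
algebra. As $\tau/2$ has norm 1, we get $\Tr(\tau)\in2\Z_2$. Lemma
\ref{triple} gives $\Tr(\tau)\in\Z$, so again $\Tr(\tau)\in2\Z$.
\eb

\begin{proposition}\label{reflections}
The group $G:=\langle\rho_x\mid x\in X\rangle$ permutes the lines of $X$. It is
finite and irreducible, and it is not monomial in any orthonormal basis.
\end{proposition}

\bew
By Lemma \ref{member} the first claim follows if
$h\ip{\rho_xy\rho_x^*}{z}\in\Z$ for all $x,y,z\in X$. If $x$ is equal or
orthogonal to one of $y,z$, then this number is $h\ip yz$. So let $x$ be
adjacent to both, and let $u,v,w$ be unit vectors on $x,y,z$. From
$(w,\rho_xv)=(w,v)+(\zeta-1)(w,u)(u,v)$ and $|\zeta-1|^2=h$ we obtain
$$h\ip{\rho_xy\rho_x^*}{z}=h\ip yz+1+\frac1h\Tr((\zeta-1)\tau),$$
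where $\tau$ is the triple product of $z,x,y$. If $y$ and $z$ are orthogonal,
then $\tau=0$. If $y=z$, then $\tau=h$. Otherwise Lemma \ref{trace} applies. In
each case the right hand side is an integer.

An element of $G$ that fixes all lines of $X$ commutes with $\Herm$, so it is a
central scalar. For $\F=\HH$ it is $\pm1$, and for $\F=\C$ its determinant is a
power of $\zeta$. Hence $G$ is finite. A $G$-invariant subspace is invariant
under all $x\in X$ and so under $\Herm$. Hence $G$ is irreducible.

The root of a monomial reflection has at most two nonzero coordinates. If $G$
were monomial, then the left hand side of $(D3)$ for three distinct coordinate
lines $e_1,e_2,e_3$ would vanish. But $\Phi(e_1,e_2,e_3)=m^2$.
\eb

We now use the classification of the finite irreducible reflection groups that
are not monomial, up to unitary equivalence.
\begin{itemize}
\item By Shephard and Todd \cite{ST}, the only such group on $\C^4$ that
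contains reflections of order 3 is $G_{32}$. It has 40 root lines.
\item By \cite{ST}, the groups on $\C^6$ are $W(A_6)$, $W(E_6)$ and $G_{34}$.
They have 21, 36 and 126 root lines.
\item By Cohen \cite{Coh}, a group on $\HH^5$ is either obtained from a complex
reflection group by extension of scalars, or it is $W(U)$, which has 165 root
lines. (The corrections to Cohen's list in \cite{Tay}, \cite{Wal} concern only
rank 2.) The first alternative is impossible for $G$, because $X$ spans $\Herm$.
\end{itemize}
The set $X$ consists of 40, 126, respectively 165 root lines of $G$. So $G$ is
$G_{32}$, $G_{34}$, respectively $W(U)$, and $X$ is the set of all its root
lines. With Corollary \ref{list} and Propositions \ref{n14} and \ref{n16} this
proves Theorem \ref{main}.

\end{document}
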